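\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheoremstyle{stmt}{12pt}{12pt}{\itshape}{}{\bfseries}{.}{ }{(#2) #3}
\newtheoremstyle{text}{12pt}{12pt}{}{}{\bfseries}{.}{ }{(#2) #3}
\theoremstyle{stmt}\newtheorem{result}[equation]{}
\theoremstyle{text}\newtheorem{para}[equation]{}

\newcommand{\Pj}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\lra}{\longleftrightarrow}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\noindent{\LARGE\bf Complete collineations by row reduction}

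\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

This paper derives a theorem about quotients from row reduction.

The theorem is due to Thaddeus \cite{Th}. It identifies the classical
space of \emph{complete collineations} with eight other spaces: an
iterated blow-up, two inverse limits of Mumford quotients, and five
subvarieties of Hilbert schemes and Chow varieties. His proof starts
from Vainsencher's theorem on the blow-up \cite{Va}. It then uses the
wall-crossing theorem for Mumford quotients, the morphism from Chow to
Mumford quotients, and the theory of toric quotients \cite{KSZ1}. It
ends with a description of the limiting cycles, their deformations and
their Hilbert polynomials, and with Zariski's main theorem.

Parts of the theorem have since been reached in other ways. Brion
\cite{Br} treated the loci of graphs, in the case of square matrices,
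through the structure theory of wonderful compactifications. Fang and
Wu \cite{FW} treated the Hilbert quotient, in any characteristic, by
building atlases on a blow-up of the Grassmannian. Occhetta, Romano,
Sol\'a Conde and Wi\'sniewski \cite{ORSW,OS} described the normalized
Chow quotients of a wide class of $\mathbb C^\times$-actions, using
birational geometry and deformation theory.

The row reduction replaces all of this machinery. We carry it out on a
point of the inverse limit with values in a local ring, and obtain a
diagonal normal form. This shows at once that the limit is reduced and
irreducible, and so equals the space of complete collineations. In the
normal form, the families we need are cut out by binomials and are
easily seen to be flat. Finally, a linear projection of the Chow form of
a fiber recovers the complete collineation, which settles the Hilbert
and Chow statements together. The argument proves the whole theorem,
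Vainsencher's part included, and makes no use of the characteristic.

\begin{para}[Outline of the paper]
Section \ref{s:review} collects the general facts we use, and
\S\ref{s:cc} states the theorem. Sections \ref{s:git} and \ref{s:limit}
deal with the inverse limits; the normal form is Proposition
\ref{normal}. Section \ref{s:flat} writes down two flat families, and
\S\S\ref{s:curves} and \ref{s:graphs} examine their Chow forms. The
blow-up is needed nowhere else and is left to an appendix,
\S\ref{s:blow}.
\end{para}

\begin{para}[Conventions]
We work over an algebraically closed field $K$ of any characteristic.
Grassmannians and projective spaces parametrize subspaces, and an
\emph{embedding} is a closed immersion. A vector or matrix over a local
ring is \emph{primitive} if one of its entries is a unit. Given
$t_1,\dots,t_{u-1}$, we write
\[
t_{ij}=t_it_{i+1}\cdots t_{j-1}\quad(1\le i\le j\le u),\qquad
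\tau_k=t_{11}t_{12}\cdots t_{1k}\quad(0\le k\le u).
\]
In particular $t_{ii}=\tau_0=1$.
\end{para}

\begin{para}[Acknowledgements]
Several ideas below are borrowed. Diagonalizing a complete collineation
by elimination goes back to Semple \cite{Se} and Tyrrell \cite{Ty}, and
was done in families by Vainsencher \cite{Va}, Laksov \cite{La} and
Kausz \cite{Ka}; the appendix is a version of their argument. Over a
field, our chains of subspaces are essentially Neretin's hinges
\cite{Ne}. As in \cite{Th}, the two inverse limits are compared by the
correspondence of Gel'fand and MacPherson \cite{GM}. The families in
\S\ref{s:flat} are standard Gr\"obner degenerations; for the second, see
Cartwright and Sturmfels \cite{CS}. Reading an extreme term of a Chow
form from a toric degeneration is an idea of Kapranov, Sturmfels and
Zelevinsky \cite{KSZ2}, and the factors in \S\ref{s:graphs} are
multigraded Chow forms in the sense of Osserman and Trager \cite{OT}.
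What appears to be new is the use of elimination on the inverse limit
itself, and the recovery of a complete collineation from its Chow forms.
\end{para}

\section{Review of Chow forms and quotients}\label{s:review}

\begin{para}[Chow forms]
An irreducible variety $Z\subset\Pj E$ of dimension $r$ and degree
$\delta$ has a \emph{Chow form} $\Ch Z$, unique up to a scalar. This is
the irreducible polynomial in $r+1$ linear forms on $E$ which vanishes
exactly when they have a common zero on $Z$. It has degree $\delta$ in
each of them. The definition extends multiplicatively to cycles, and the
Chow forms of the cycles on $M\subset\Pj E$ of given dimension and
degree make up the \emph{Chow variety}, a reduced closed subscheme of a
projective space. Our $M$ will carry its Pl\"ucker or Segre embedding.
(Over $\mathbb C$ the choice of embedding is immaterial \cite{Ba}.)

We use the existence of the Hilbert--Chow morphism, in the following
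form: \emph{for a flat family of $r$-dimensional subschemes of $\Pj E$,
the Chow form of the $r$-cycle of the fiber defines a morphism from the
base to the projective space of forms} \cite[\S5.4]{MFK}, \cite{Fo,KM}.
\end{para}

\begin{result}[Lemma]\label{project}
Let $X$ be a projective variety and $h:X\to\Hilb M$ a morphism. Let
$\pi$ be a linear map on the space of forms such that $\pi\Ch h(x)$ is
never zero and $x\mapsto[\pi\Ch h(x)]$ is an embedding. Then $h$ embeds
$X$ in the Hilbert scheme, and $\Ch h$ embeds it in the Chow variety.
\end{result}

\begin{proof}
Both are first factors of an embedding, so they are injective on points
and on tangent vectors; and $X$ is projective.
\end{proof}

Some authors, such as Koll\'ar \cite{Ko}, seminormalize the Chow
variety. This will not affect our results. Our $X$ is smooth, so its
embedding lifts to the seminormalization, and the lift is again an
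embedding.

\begin{para}[Quotients]
Let a reductive group $G$ act on $M$. The orbit closures of general
points of $M$ define a locus in the Hilbert scheme and a locus in the
Chow variety. Their closures are the \emph{Hilbert quotient} and the
\emph{Chow quotient}.

An ample linearization $\mathcal L$ has the \emph{Mumford quotient}
$\operatorname{Proj}\bigoplus_\nu H^0(\mathcal L^\nu)^G$. It is the
categorical quotient of the \emph{semistable set}, where some invariant
of positive degree is nonzero \cite{MFK}. Inclusions of semistable sets
induce morphisms between the nonempty quotients. By the \emph{inverse
limit} we mean the full limit of this system as a scheme: we do not
reduce it, normalize it, or select a component.
\end{para}

\section{Complete collineations}\label{s:cc}

\begin{para}[Definitions]
Fix vector spaces $V$ and $W$ of dimensions $m$ and $n$, an integer $u$
with $1\le u\le\min(m,n)$, and a vector space $U$ of dimension $u$. Let
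$S_V$ be the tautological bundle on $\Gr_uV$, and let
$X^\circ\subset\Pj\Hom(S_V,W)$ be the open set of injections $f:S\to W$
up to scalars. Such an $f$ has a linear graph $\Ga_f\subset V\oplus W$
and a projective graph $G_f\subset\Pj V\times\Pj W$. The \emph{space of
rank $u$ complete collineations} is the closure $X$ of $X^\circ$, mapped
by $f\mapsto(\La^kf)$ into the product over $\Gr_uV$ of the bundles
$\Pj\Hom(\La^kS_V,\La^kW)$, $0\le k\le u$.

It is convenient to restate this in Pl\"ucker coordinates. Put
\[
N=\La^u(V\oplus W)=N_0\oplus\dots\oplus N_u,\qquad
N_k=\La^{u-k}V\otimes\La^kW,
\]
and write $p(\Ga)=p_0+\dots+p_u$ for the Pl\"ucker vector of a point
$\Ga$ of $Y=\Gr_u(V\oplus W)$. The identification of
$\Hom(\La^kS_V,\La^kW)\otimes\det S_V$ with the subbundle
$\La^{u-k}S_V\otimes\La^kW$ of $N_k$ takes $[\La^kf]$ to
$[p_k(\Ga_f)]$, and for $k=0$ it gives the Pl\"ucker embedding of
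$\Gr_uV$. So $X$ is the closure of the set of points $([p_k(\Ga_f)])_k$
in
\[
P=\Pj N_0\times\dots\times\Pj N_u .
\]
\end{para}

\begin{para}[Vainsencher's construction]
Starting with $X_1=\Pj\Hom(S_V,W)$, form $X_{k+1}$ by blowing up $X_k$
along the proper transform of the locus of maps of rank $k$. That is,
the center is the reduced closure of the set of points of $X_k$ where
the rank is exactly $k$.
\end{para}

\begin{result}[Main Theorem (Thaddeus)]
These spaces are all isomorphic:
\begin{enumerate}
\item[\rm(1)] the space $X$ of rank $u$ complete collineations;
\item[\rm(2)] the blow-up $X_u$;
\item[\rm(3)] the closure of the set of graphs $G_f$, for
$[f]\in X^\circ$, in {\rm(a)} the Hilbert scheme or {\rm(b)} the Chow
variety of $\Pj V\times\Pj W$;
\item[\rm(4)] for the action of $\SL(U)$ on
$\Pj\Hom(U,V)\times\Pj\Hom(U,W)$, {\rm(a)} the Chow quotient or {\rm(b)}
the inverse limit of Mumford quotients;
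\item[\rm(5)] for the action of $K^\times$ on $Y$ with weights $1$ on
$V$ and $-1$ on $W$, {\rm(a)} the Hilbert quotient, {\rm(b)} the Chow
quotient or {\rm(c)} the inverse limit of Mumford quotients.
\end{enumerate}
\end{result}

In \cite{Th} the characteristic is $0$, and (4) is stated with $V^*$ for
$V$, which changes nothing up to isomorphism. Our proof shows that the
Hilbert quotient may be added to (4). It is arranged as follows.
\[
\begin{array}{ccccccc}
 & & & & (2) & & \\
 & & & & \big\updownarrow\rlap{\scriptsize\ref{pf2}} & & \\
(4\mathrm b) & \stackrel{\ref{pf4b}}{\lra} & (5\mathrm c) &
\stackrel{\ref{pf5c}}{\lra} & (1) & \stackrel{\ref{pf5ab}}{\lra} &
(5\mathrm a),(5\mathrm b)\\[2pt]
 & & & & \big\updownarrow\rlap{\scriptsize\ref{pf3}} & & \\
 & & & & (3\mathrm a),(3\mathrm b) & \stackrel{\ref{pf4a}}{\lra} &
(4\mathrm a)
\end{array}
\]

\section{Mumford quotients of the Grassmannian}\label{s:git}

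On $Y$, the element $\lambda\in K^\times$ has the same effect as
$(v,w)\mapsto(v,sw)$ with $s=\lambda^{-2}$. We therefore use the latter
action of $T=K^\times$, which has the same orbits and quotients, and has
weight $k$ on $N_k$. Every ample linearization is a power of $\co(1)$
twisted by a character. So the Mumford quotients are
$Y_\si=\operatorname{Proj}R(\si)$ for $\si\in\mathbb Q$, where $R(\si)$
consists in degree $\nu$ of the sections of $\co(\nu)$ of weight
$\si\nu$. Here a linear form on $N_k$ is given weight $k$.

For large $\nu$ these sections are spanned by monomials in the Pl\"ucker
coordinates. Hence $\Ga$ is $\si$-semistable if and only if $\si$ lies
in the convex hull of $\{k: p_k\ne0\}$. Extending bases of $\Ga\cap W$
and $\Ga\cap V$ to a basis of $\Ga$ gives
\[
p(\Ga)=w_1\wedge\dots\wedge w_r\wedge(v_{r+1}+w_{r+1})\wedge\dots\wedge
(v_{r'}+w_{r'})\wedge v_{r'+1}\wedge\dots\wedge v_u
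\]
with independent $v_i\in V$ and independent $w_i\in W$. Thus $p_k\neq0$
exactly for $r\le k\le r'$, and all pairs $0\le r\le r'\le u$ occur.
The nonempty semistable sets are therefore
\[
Y^{ss}(k)=\{p_k\ne0\},\qquad
Y^{ss}(\si)=\{p_{k-1}\ne0,\ p_k\ne0\}\quad(k-1<\si<k),
\]
the inverse system is
\[
Y_0\leftarrow Y_{1/2}\to Y_1\leftarrow Y_{3/2}\to\cdots\leftarrow
Y_{u-1/2}\to Y_u,
\]
and its limit is the projective scheme
\[
L=Y_{1/2}\times_{Y_1}Y_{3/2}\times_{Y_2}\dots\times_{Y_{u-1}}Y_{u-1/2}.
\]
The invariant morphism $[p_k]:Y^{ss}(k)\to\Pj N_k$ descends to $Y_k$, so
there is a morphism $L\to P$.

If $\xi$ and $\eta$ are linear forms on $N_{k-1}$ and $N_k$, the open
set $\{\xi\eta\ne0\}\subset Y$ is the product of $T$ with the slice
$\{\xi=\eta\ne0\}$. So $Y^{ss}(k-\frac12)\to Y_{k-1/2}$ is a Zariski
locally trivial $T$-bundle. Hence, for a local $K$-algebra $A$, any
point of $L(A)$ is represented by a sequence
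$\Ga_1,\dots,\Ga_u\in Y(A)$ such that
\begin{equation}\label{chain}
\begin{aligned}
&p_{k-1}(\Ga_k)\text{ and }p_k(\Ga_k)\text{ are primitive}
 &&(1\le k\le u),\\
&[p_k(\Ga_k)]=[p_k(\Ga_{k+1})] &&(1\le k<u).
\end{aligned}
\end{equation}

\begin{para}[Proof that (4b) = (5c)]\label{pf4b}
Let $R_{ij}$ be the space of $\SL(U)$-invariant polynomials of bidegree
$(i,j)$ on $\Hom(U,V)\oplus\Hom(U,W)$. These are the invariant sections
of $\co(i,j)$, with its unique linearization, on the product in (4). On
the other hand, the injections $U\to V\oplus W$ form the frame bundle of
the tautological bundle on $Y$, and their complement has codimension
$m+n-u+1\ge2$. Hence $H^0(Y,\co(\nu))=\bigoplus_{i+j=u\nu}R_{ij}$, with
$R_{ij}$ of weight $j$. So the quotient in (4) defined by $\co(i,j)$ is
$Y_\si$ for $\si=uj/(i+j)$.

The ample linearizations give $0<\si<u$. For these, the semistable sets
in (4) and (5) have the same preimage in $\Hom(U,V\oplus W)$, namely the
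set where some element of $R(\si)$ of positive degree is nonzero. So the
inclusions, and the morphisms they induce, are the same in both systems.
Admitting also $\co(1,0)$ and $\co(0,1)$, as in \cite{Th}, only appends
$Y_0$ and $Y_u$, which do not affect the limit. \qed
\end{para}

\section{The inverse limit}\label{s:limit}

Let $A$ be a local $K$-algebra, and let $v_1,\dots,v_m$ and
$w_1,\dots,w_n$ be bases of $V\otimes A$ and $W\otimes A$. Put
\[
e_k=w_1\wedge\dots\wedge w_k\wedge v_{k+1}\wedge\dots\wedge v_u
\in N_k\otimes A .
\]
Fix $k<u$. Let $V'=\langle v_{k+1},\dots,v_u\rangle$ and
$W'=\langle w_1,\dots,w_k\rangle$, and let $V''$ and $W''$ be spanned by
the remaining $v_i$ and $w_i$. Say that $\Ga\in Y(A)$ is in the
\emph{$k$th chart} if the coefficient of $e_k$ in $p(\Ga)$ is a unit. We
then scale this coefficient to be $1$, and $\Ga$ is the graph of a map
\[
\begin{pmatrix}a&b\\ c&d\end{pmatrix}:V'\oplus W'\longrightarrow
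V''\oplus W''.
\]

\begin{result}[Lemma]\label{chart}
In the $k$th chart, $p_k$ determines $a$, $d$ and $b\otimes c$, while
$p_{k+1}$ determines $c$. If $p_{k+1}$ is primitive, so is $c$.
\end{result}

\begin{proof}
Up to sign, the coordinates of $p$ are the minors of the matrix. The
entries of $c$ occur in $p_{k+1}$. The entries of $a$ and $d$ occur in
$p_k$, and so do the $2\times2$ minors with one entry in each block.
These determine all products of an entry of $b$ with an entry of $c$. If
$c=0$ over the residue field, then $\dim\Ga\cap V\ge u-k$ there, so
$p_{k+1}=0$ there.
\end{proof}

\begin{result}[Corollary]\label{embed}
The morphism $L\to P$ is an embedding.
\end{result}

\begin{proof}
It suffices to show that it is injective on $A$-points, for $A=K$ and
$A=K[\epsilon]/\epsilon^2$. Suppose that two $A$-points of
$Y^{ss}(k+\frac12)$ have the same $[p_k]$ and $[p_{k+1}]$. Order the
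bases so that both are in the $k$th chart. They then have the same
$p_k$, and after acting on one by $T(A)$, the same $p_{k+1}$. So they
have the same $a$, $c$, $d$ and $b\otimes c$. As $c$ is primitive, they
have the same $b$. They thus define the same point of $Y_{k+1/2}(A)$.
\end{proof}

Let $F\cong\GL_m\times\GL_n\times\Af^{u-1}$ be the variety of triples
$(v,w,t)$, where $v$ and $w$ are bases of $V$ and $W$ and
$t=(t_1,\dots,t_{u-1})$. Let $F^\circ$ be the open set where no $t_i$
vanishes. To a point of $F$ attach the subspaces $\Ga_1,\dots,\Ga_u$,
where $\Ga_k$ has the basis
\begin{equation}\label{basis}
t_{ik}v_i+w_i\quad(1\le i\le k),\qquad v_j+t_{kj}w_j\quad(k<j\le u).
\end{equation}
Both $e_{k-1}$ and $e_k$ have coefficient $1$ in $p(\Ga_k)$, so
$\Ga_k\in Y^{ss}(k-\frac12)$. Over $F^\circ$ we have
$\Ga_1=t_{1k}\cdot\Ga_k$ under the action of $T$. So $\Ga_k$ and
$\Ga_{k+1}$ have the same image in $Y_k$ over $F^\circ$, and hence over
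all of $F$. This defines a morphism $\Phi:F\to L$.

\begin{result}[Proposition]\label{normal}
For every local $K$-algebra $A$, the map $\Phi:F(A)\to L(A)$ is
surjective.
\end{result}

\begin{proof}
Let $\Ga_1,\dots,\Ga_u$ satisfy \eqref{chain}. By induction on $k$ we
find bases $v$ and $w$, elements $t_1,\dots,t_{k-1}\in A$, and a map
$c:\langle v_{k+1},\dots,v_u\rangle\to\langle w_{k+1},\dots,w_n\rangle$
such that, for every $h\le k$, the module $\Ga_h$ has the basis
\[
t_{ih}v_i+w_i\ \ (i\le h),\qquad v_j+t_{hj}w_j\ \ (h<j\le k),\qquad
v_j+t_{hk}\,c(v_j)\ \ (k<j\le u).
\]
The case $k=u$ is the proposition. The tool is that row and column
operations bring a primitive matrix to the block form $1\oplus c$.

Since $p_0(\Ga_1)$ is primitive, $\Ga_1$ is the graph of a map from a
free direct summand $\langle v_1,\dots,v_u\rangle$ of $V\otimes A$ to
$W\otimes A$. This map is primitive because $p_1(\Ga_1)$ is. Bringing it
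to the form $1\oplus c$ gives the case $k=1$.

Assume the statement for some $k<u$. Then $\Ga_k$ is in the $k$th chart,
with blocks $0,b,c,0$, where $b(w_i)=t_{ik}v_i$; in particular
$b(w_k)=v_k$. By \eqref{chain} and Lemma \ref{chart}, $\Ga_{k+1}$ is in
the same chart, with blocks $0,b',c',0$, where $c'$ is primitive and
\[
b'\otimes c'=b\otimes c .
\]
Let $t_k$ be the coefficient of $v_k$ in $b'(w_k)$. Taking that entry of
the first factor gives $c=t_kc'$. Then $b'\otimes c'=t_kb\otimes c'$, so
$b'=t_kb$, that is, $b'(w_i)=t_{i,k+1}v_i$. Now change
$v_{k+1},\dots,v_u$ and $w_{k+1},\dots,w_n$ so that $c'=1\oplus c''$.
Since $t_{hk}c=t_{h,k+1}(1\oplus c'')$, the statement holds for $k+1$
with $c''$ in place of $c$.
\end{proof}

\begin{para}[Proof that (5c) = (1)]\label{pf5c}
Apply the proposition to $A=\co_{L,x}$ for any $x\in L$. The canonical
$A$-point lifts to $F$, and the lift spreads out to a section of $\Phi$
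on a neighborhood of $x$. So $\co_{L,x}$ injects into a local ring of
$F$, and $L$ is reduced. Also $\Phi$ is surjective, so $\Phi(F^\circ)$
is dense in $L$.

At any point of $F$, the subspace $\Ga_1$ is the graph of the map
$f:v_i\mapsto t_{1i}w_i$ on $\langle v_1,\dots,v_u\rangle$. This map is
injective exactly over $F^\circ$, and every injection arises. So the
embedding of Corollary \ref{embed} takes $\Phi(F^\circ)$ onto $X^\circ$,
and therefore takes $L$ isomorphically onto $X$. \qed
\end{para}

From now on we identify $L$ with $X$, so that
$\Phi^{-1}(X^\circ)=F^\circ$. Note that $X$ is smooth, since by
Proposition \ref{normal} it inherits the infinitesimal lifting property
from $F$. Write $\Phi=([q_0],\dots,[q_u])$, where $q_k:F\to N_k$ is
scaled so that $e_k$ has coefficient $1$. Comparing coefficients of
$e_k$ shows that over $F^\circ$
\begin{equation}\label{pq}
p(\Ga_f)=\bigwedge_{i=1}^u(v_i+t_{1i}w_i)=\sum_{k=0}^u\tau_kq_k .
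\end{equation}

\begin{result}[Corollary]\label{descent}
Let $H$ be a morphism from $F$ to a separated $K$-scheme, whose value at
a closed point of $F^\circ$ depends only on the image $[f]\in X^\circ$.
Then $H=h\circ\Phi$ for a morphism $h$ defined on $X$.
\end{result}

\begin{proof}
The composites of $H$ with the local sections of $\Phi$ agree on the
dense set $X^\circ$, so they glue to a morphism $h$. Then $H=h\circ\Phi$
on $F^\circ$, hence on $F$.
\end{proof}

\section{Two flat families}\label{s:flat}

Take coordinates $z_0,\dots,z_u$ on $\Pj^u$, and $x_1,\dots,x_u$,
$y_1,\dots,y_u$ on $\Pj^{u-1}\times\Pj^{u-1}$. Define families of
subschemes of these two spaces, parametrized by $t\in\Af^{u-1}$, by
\[
C_t:\ z_{i-1}z_j=t_{ij}\,z_iz_{j-1},\qquad\qquad
D_t:\ x_iy_j=t_{ij}\,x_jy_i\qquad\qquad(1\le i<j\le u).
\]

\begin{result}[Lemma]\label{flat}
Both families are flat. If no $t_i$ vanishes, then $C_t$ is the closure
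of the curve $z_k=\tau_ks^k$, $s\in K^\times$, and $D_t$ is the graph
$y_i=t_{1i}x_i$.
\end{result}

\begin{proof}
Use each equation to replace its left side by its right side. This
lowers the sum of the squares of the indices of a monomial in $z$, or
the sum of the $y$-indices of a monomial in $x,y$. So the coordinate
rings are spanned over $K[t]$ by the monomials admitting no replacement.
For $C$ these are the $z_{k-1}^{\,i}z_k^{\,j}$. For $D$ they are the
monomials in which no $y$-index exceeds an $x$-index.

The substitutions $z_k=\tau_ks^k$ and $y_i=t_{1i}x_i$ satisfy the
equations. They take the spanning monomials of a given degree or
bidegree to distinct monomials in $s$ or in $x$, multiplied by monomials
in $t$. So the spanning monomials are independent, and the coordinate
rings are free over $K[t]$. When the $t_i$ are given nonzero values, the
same argument shows that the equations generate the ideal of the curve
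or of the graph.
\end{proof}

\section{The Hilbert and Chow quotients of the Grassmannian}
\label{s:curves}

The Chow form of $C_t$ is a polynomial in the coefficients of two linear
forms $\sum\xi_kz_k$ and $\sum\eta_kz_k$. We need only one of its terms.

\begin{result}[Lemma]\label{term}
For every $t$, the monomial $\prod_{k=1}^u\xi_{k-1}\eta_k$ has nonzero
coefficient in $\Ch C_t$.
\end{result}

\begin{proof}
The curve $C_0$ is a reduced chain of coordinate lines, with Chow form
$\prod_{k=1}^u(\xi_{k-1}\eta_k-\xi_k\eta_{k-1})$. Here the coefficient
is $1$. So by flatness the lemma holds on an open neighborhood of $t=0$.
For $s\in K^\times$, the diagonal map $z_k\mapsto s^{k(k-1)/2}z_k$ takes
$C_t$ to $C_{st}$, and multiplies each coefficient of the Chow form by a
nonzero scalar. For general $s$ the point $st$ lies in that
neighborhood.
\end{proof}

\begin{para}[Proof that (1) = (5a) = (5b)]\label{pf5ab}
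At each point of $F$, embed $C_t$ in $\Pj N$ by the linear injection
$z\mapsto\sum z_kq_k$. This gives a flat family over $F$. By Lemma
\ref{flat} and \eqref{pq}, its fiber at a point of $F^\circ$ is the
closure of the orbit $T\cdot\Ga_f$. As $\Hilb Y$ is closed in
$\Hilb\Pj N$, Corollary \ref{descent} gives a morphism $h:X\to\Hilb Y$.
The graphs $\Ga_f$ fill a dense open subset of $Y$, so the images of $h$
and $\Ch h$ are the Hilbert and Chow quotients.

Write two linear forms on $N$ as $\sum\ell_k$ and $\sum\ell'_k$, with
$\ell_k,\ell'_k\in N_k^*$. The Chow form of the embedded curve is
obtained from $\Ch C_t$ by putting $\xi_k=\ell_k(q_k)$ and
$\eta_k=\ell'_k(q_k)$. Let $\pi$ extract the part which is multilinear
in $\ell_0,\dots,\ell_{u-1},\ell'_1,\dots,\ell'_u$. By Lemma \ref{term},
the result is a nonzero multiple of
$\prod_k\ell_{k-1}(q_{k-1})\,\ell'_k(q_k)$, that is, of the tensor
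\[
(q_0\otimes q_1)\otimes(q_1\otimes q_2)\otimes\dots\otimes
(q_{u-1}\otimes q_u).
\]
This is a Segre--Veronese embedding of $P$, so Lemma \ref{project}
applies. \qed
\end{para}

\section{The locus of graphs}\label{s:graphs}

Let $\alpha_1,\dots,\alpha_u\in V^*$ and $\beta_1,\dots,\beta_u\in W^*$
be variables. Given nonzero vectors $q_k\in N_k$, define for each
$I\subset\{1,\dots,u\}$ a nonzero multilinear polynomial of degree $u$
by
\[
Q_I=\Big\langle q_{|I|},\ \bigwedge_{i\notin I}\alpha_i\otimes
\bigwedge_{i\in I}\beta_i\Big\rangle .
\]

\begin{result}[Lemma]\label{product}
The polynomial $Q=\prod_IQ_I$ is squarefree, and
$([q_0],\dots,[q_u])\mapsto[Q]$ is an embedding of $P$.
\end{result}

\begin{proof}
Since $Q_I$ is multilinear, each of its vector variables occurs in just
one irreducible factor. Two variables $\alpha_i,\alpha_j$ cannot occur
in different factors, for then $Q_I$ would not vanish identically on
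putting $\alpha_i=\alpha_j$. The same holds for the $\beta_i$. So an
irreducible factor of $Q_I$ involves all or none of the $\alpha_i$ with
$i\notin I$, and all or none of the $\beta_i$ with $i\in I$. Its
variables therefore determine $I$.

It follows that the $Q_I$ are pairwise coprime and $Q$ is squarefree. It
also follows that $[Q]$ determines each $[Q_I]$, and hence each $[q_k]$.
Finally, suppose that a tangent vector $(\dot q_k)$ is killed by the
derivative. Then $\sum_I\dot Q_I\prod_{J\ne I}Q_J$ is a multiple of $Q$,
so $Q_I$ divides $\dot Q_I$ by coprimality. Hence $\dot q_k\in Kq_k$ for
all $k$, and the tangent vector is zero.
\end{proof}

\begin{para}[Proof that (1) = (3a) = (3b)]\label{pf3}
At each point of $F$, embed $D_t$ in $\Pj V\times\Pj W$ by
$(x,y)\mapsto(\sum x_iv_i,\sum y_iw_i)$. By Lemma \ref{flat} this is a
flat family, with fiber $G_f$ at a point of $F^\circ$. Corollary
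\ref{descent} gives $h:X\to\Hilb(\Pj V\times\Pj W)$, and the images of
$h$ and $\Ch h$ are (3a) and (3b).

The Chow form of a fiber is a polynomial in $u$ linear forms on
$V\otimes W$. Let $\pi$ substitute $\alpha_i\otimes\beta_i$ for these.
The result is never zero: for general $\alpha_i$ and $\beta_i$, each
equation $\alpha_i\beta_i=0$ in turn lowers the dimension, so the $u$
equations have no common zero on a scheme of dimension $u-1$.

We claim that $[\pi\Ch h]=[Q]$ on $X$. Both sides are morphisms, so it
is enough to check this at $[f]\in X^\circ$, where $f:S\to W$. There
$Q_I$ is, up to a nonzero scalar, the determinant of the linear forms
$\alpha_i$ ($i\notin I$) and $\beta_if$ ($i\in I$) on $S$. If it
vanishes, the forms $\alpha_i\otimes\beta_i$ have a common zero on
$G_f$. Thus $\pi\Ch G_f$ vanishes wherever $Q$ does, and so is divisible
by the squarefree polynomial $Q$. Now $\co(1,1)$ restricts to $\co(2)$
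on $G_f\cong\Pj^{u-1}$, so $G_f$ has degree $2^{u-1}$. Hence
$\pi\Ch G_f$ has degree $2u\cdot2^{u-1}=u2^u$, which is the degree of
$Q$. This proves the claim, and Lemmas \ref{product} and \ref{project}
finish the proof. \qed
\end{para}

The general orbit closures in (4) are themselves graphs, so the
remaining Chow quotient reduces to the case just treated.

\begin{para}[Proof that (4a) = (1)]\label{pf4a}
A basis of $U$ identifies $\Hom(U,V)$ and $\Hom(U,W)$ with
$V^{\oplus u}$ and $W^{\oplus u}$. Let $\varphi:U\to V$ and
$\psi:U\to W$ be injective, and put $f=\psi\varphi^{-1}$ on
$S=\varphi(U)$. As $\SL(U)$ has dense image in $\Pj\End U$, the orbit
closure of $([\varphi],[\psi])$ is
\[
\{([\varphi g],[\psi g]) : [g]\in\Pj\End U\},
\]
which is the graph of $f^{\oplus u}:S^{\oplus u}\to W^{\oplus u}$. Mark
with hats the objects belonging to complete collineations of rank $u^2$
from $V^{\oplus u}$ to $W^{\oplus u}$. By \eqref{pf3}, the Chow and
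Hilbert quotients in (4) are both isomorphic to the closure of the
points $[f^{\oplus u}]$ in $\hat X$. So it suffices to extend
$[f]\mapsto[f^{\oplus u}]$ to an embedding $X\to\hat X$.

Define $F\to\hat F$ as follows. List the $u$ copies of $v_1$, then those
of $v_2$, and so on, and do the same for $w$. Put $\hat t_{ku}=t_k$ at
the indices divisible by $u$, and $\hat t_i=1$ at the others. Over
$F^\circ$ this takes $f$ to $f^{\oplus u}$, so Corollary \ref{descent}
provides the extension $j:X\to\hat X$.

The space $\hat N=\La^{u^2}\big((V\oplus W)^{\oplus u}\big)$ is graded
by the degrees in the copies of $V$ and $W$. One graded piece of
$\hat N_{ku}$ is $N_k^{\otimes u}$, and along the image of $F$ it
contains the basis vector $\hat e_{ku}=\pm e_k^{\otimes u}$. So the
projection of $\hat q_{ku}$ to this piece vanishes nowhere on $j(X)$.
Composing $j$ with these projections gives a morphism
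$X\to\prod_k\Pj(N_k^{\otimes u})$. It equals $([q_k^{\otimes u}])_k$ on
$X^\circ$, because $[p(\Ga_f^{\oplus u})]=[p(\Ga_f)^{\otimes u}]$, and
hence on all of $X$. This is an embedding, and therefore so is $j$. \qed
\end{para}

\section{Appendix: the iterated blow-up}\label{s:blow}

\begin{para}[Proof that (2) = (1)]\label{pf2}
Let $f:S_V\to W\otimes\co(1)$ be the tautological map on $X_1$. We prove
the following by induction on $k\le u$; the case $k=u$ of (i) is the
assertion.
\begin{enumerate}
\item[(i)] $X_k$ is the closure of the graph of the rational map
$([\La^2f],\dots,[\La^kf])$ on $X_1$.
\item[(ii)] Locally on $X_k$, in suitable frames,
$f=\diag(t_{11},\dots,t_{1k})\oplus t_{1k}c$, where the functions
$t_1,\dots,t_{k-1}$ and the entries of the matrix $c$ define a smooth
morphism to affine space.
\end{enumerate}
Row and column operations take
$\left(\begin{smallmatrix}1&\rho\\ \gamma&B\end{smallmatrix}\right)$ to
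$1\oplus(B-\gamma\rho)$, and the morphism
$(\rho,\gamma,B)\mapsto B-\gamma\rho$ is smooth. Applying this in the
standard charts of the projective bundle $X_1$ gives the case $k=1$.

Assume (i) and (ii) for some $k<u$. The rank of $f$ is exactly $k$ where
$c=0$ and $t_1\cdots t_{k-1}\ne0$. By smoothness, the reduced closure of
this set is defined by the ideal $J$ of entries of $c$. A nonzero minor
of $f$ of size $k+1$ is a product of $r\le k$ of the entries $t_{1i}$
with a minor of $t_{1k}c$ of size $k+1-r$. As each $t_{1i}$ divides the
next, these minors lie in $\tau_kt_{1k}J$, and those with $r=k$ generate
it. This ideal differs from $J$ by an invertible factor, so its blow-up
is $X_{k+1}$. But the blow-up of the ideal of these minors is the
closure of the graph of $[\La^{k+1}f]$. This proves (i) for $k+1$.

Blowing up commutes with smooth base change. So locally on $X_{k+1}$ we
have $c=t_kc'$, where one entry of $c'$ is $1$, and the other entries
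together with $t_1,\dots,t_k$ define a smooth morphism. Applying the
same row and column operations to $c'$ gives (ii) for $k+1$. \qed
\end{para}

\end{document}
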